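\documentclass[11pt]{article}
\usepackage{amsfonts,amssymb,amsmath,amsthm}
\usepackage[margin=1.1in]{geometry}

\newtheorem{tm}{Theorem}[section]
\newtheorem{lem}[tm]{Lemma}
\theoremstyle{definition}
\newtheorem{rk}{Remark}[section]
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\lM}{\underline{M}}
\newcommand{\uM}{\overline{M}}
\newcommand{\lb}{\underline{b}}
\newcommand{\ub}{\overline{b}}

\title{Parabolic-elliptic chemotaxis model with space-time dependent logistic
source on $\R^N$. A short proof of persistence}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent
We study the chemotaxis system
\[
\begin{cases}
u_t=\Delta u-\chi\nabla\cdot(u\nabla v)+u(a(x,t)-b(x,t)u),& x\in\R^N,\\
0=\Delta v-\lambda v+\mu u,& x\in\R^N.
\end{cases}
\]
Salako and Shen proved that solutions with strictly positive initial functions stay
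away from zero when $\inf b>\chi\mu$, and that under a stronger condition they are
attracted by an explicit invariant interval. We give a short proof of their theorem.
In the equation for $\ln u$, the chemotactic terms amount to the Laplacian of a
bounded function, up to a bounded multiple of $u$ and terms of favorable sign.
A bounded corrector $w$ removes this Laplacian, and $e^{-w}/u$ then satisfies a linear
differential inequality with constant coefficients. The maximum principle gives an
explicit lower bound for $u$. No compactness argument, localization or Harnack
inequality is needed. The same bound yields uniform persistence under the sole
condition $\inf b>\chi\mu$, which Salako and Shen had left open.
\end{abstract}

\noindent{\bf Key words.} Chemotaxis, logistic source, pointwise persistence,
uniform persistence, corrector, maximum principle.

\medskip
\noindent{\bf 2020 Mathematics Subject Classification.} 35B40, 35B50, 35K57, 35Q92, 92C17.

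\section{Introduction and Statement of the Main Results}

This paper deals with lower bounds for solutions of the Keller--Segel type system
\begin{equation}\label{P}
\begin{cases}
u_t=\Delta u-\chi\nabla\cdot(u\nabla v)+u(a(x,t)-b(x,t)u),& x\in\R^N,\\
0=\Delta v-\lambda v+\mu u,& x\in\R^N,
\end{cases}
\end{equation}
where $N\ge1$ and $\chi,\lambda,\mu$ are positive constants. Here $u$ is the density of
a population which grows logistically in a heterogeneous environment, and $v$ is the
concentration of an attractant which the population secretes (see \cite{KS}).
Attraction can drain individuals from sparsely populated regions. The persistence
problem is to show that growth nevertheless keeps the density away from zero everywhere.

On bounded domains with Neumann boundary conditions, much is known. Tello and Winkler
\cite{TeW} proved convergence to the constant state for constant $a,b$ and strong
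damping. For the fully parabolic model, Tao and Winkler \cite{TaW} showed that the total
mass persists. Pointwise lower bounds were obtained by Issa and Shen \cite{IS} and, for
signal-dependent sensitivities, by Chen, Ruau and Shen \cite{CRS}.

On the whole space, Salako and Shen treated constant coefficients in \cite{SS17} and
the general system \eqref{P} in \cite{SS}. The persistence theorem
\cite[Theorem 1.2]{SS} is the subject of the present paper. Its proof combines
$C^{1,\nu}$ estimates for $v$, Gaussian bounds for a fundamental solution with drift,
Dirichlet eigenfunctions on large cubes, an $L^p$ stability estimate, and a compactness
argument. Two related methods have been used for constant $a$ and $b$. Hamel and
Henderson \cite{HH} bounded solutions from below on expanding balls by means of the
local-in-time Harnack inequality of Bouin, Henderson and Ryzhik \cite{BHR}; see also
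\cite{SSX}. Shen and Xue \cite{SX} proved uniform persistence for the fully parabolic
model by following the supremum of $u$ over large balls. These three proofs share one
step: they show that $v$ and $\nabla v$ are small where $u$ is small.

Our objective is to prove the theorem of Salako and Shen without that step. We start
from the pointwise inequality
\[
(\partial_t-\Delta)\ln u\ \ge\ a-\Big(b+\frac{\chi^2\mu}{4}v\Big)u
-\Delta\Big(\chi v+\frac{\chi^2}{8}v^2\Big).
\]
The last term need not be small, but it is the divergence of a bounded vector field.
Under the heat flow, such a source has an effect of order at most $\sqrt t$ in time
$t$, whereas the growth rate contributes a term of order $t$. A damped corrector turns
this comparison into a proof.

\subsection{Notations and standing assumptions}

For a function $f$, the symbols $f_{\inf}$ and $f_{\sup}$ stand for its infimum and
supremum over its whole domain. We write $C^b_{\rm unif}(\R^N)$ for the space of
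bounded uniformly continuous functions, and call $u_0\in C^b_{\rm unif}(\R^N)$
\emph{strictly positive} if $u_{0\inf}>0$. As in \cite{SS}, we assume throughout:

\medskip\noindent
{\bf (H)} \emph{$a$ and $b$ are bounded and uniformly H\"older continuous on
$\R^N\times\R$, and $a_{\inf},b_{\inf}>0$.}

\medskip\noindent
We also refer to the two conditions
\[
\text{\bf (H1)}\quad b_{\inf}>\chi\mu,\qquad\qquad
\text{\bf (H2)}\quad b_{\inf}>\Big(1+\frac{a_{\sup}}{a_{\inf}}\Big)\chi\mu .
\]

A function is \emph{regular on $[t_0,\infty)$} if it is continuous on
$\R^N\times[t_0,\infty)$, of class $C^{2,1}$ for $t>t_0$, and bounded on
$\R^N\times[t_0,T]$ for each $T>t_0$. A \emph{solution on $[t_0,\infty)$} is a pair
of nonnegative regular functions satisfying \eqref{P} for $t>t_0$.

Under (H1), each nonnegative $u_0\in C^b_{\rm unif}(\R^N)$ prescribed at time $t_0$
generates a unique solution $(u(x,t;t_0,u_0),v(x,t;t_0,u_0))$, with values in
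$C^b_{\rm unif}(\R^N)$ (see \cite[Theorem 1.1]{SS} and \cite{SS17}). This
well-posedness statement only serves to define the objects in Theorem \ref{main}.
Every estimate on them that we use is proved below.

\subsection{Statements of the main results}

The first result is a lower bound for an arbitrary bounded solution. It requires no
relation between $\chi\mu$ and $b$.

\begin{tm}[Lower bound]\label{lower}
For each $K>0$ there is an explicit constant $C_K\ge1$, depending only on
$K,N,\chi,\lambda,\mu,a_{\inf},b_{\sup}$, with the following property. If $(u,v)$ is a
solution of \eqref{P} on $[t_0,\infty)$ with $u\le K$ and $u(\cdot,t_0)\ge\delta>0$,
then $u>0$ and
\begin{equation}\label{key}
\frac{1}{u(x,t+t_0)}\le C_K\Big(1+\frac{e^{-a_{\inf}t/2}}{\delta}\Big)
\qquad\forall\,x\in\R^N,\ t\ge0 .
\end{equation}
\end{tm}

The second result contains all assertions of \cite[Theorem 1.2]{SS}.

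\begin{tm}[Persistence]\label{main}
Assume {\rm (H1)}.
\begin{itemize}
\item[\rm(i)] {\rm(Pointwise persistence)} For each strictly positive $u_0$ there are
$0<m(u_0)\le M(u_0)<\infty$ such that
\[
m(u_0)\le u(x,t+t_0;t_0,u_0)\le M(u_0)\qquad\forall\,x\in\R^N,\ t\ge0,\ t_0\in\R .
\]

\item[\rm(ii)] {\rm(Uniform persistence)} There are $0<m<M<\infty$ such that, for each
strictly positive $u_0$ and some $T(u_0)>0$,
\[
m\le u(x,t+t_0;t_0,u_0)\le M\qquad\forall\,x\in\R^N,\ t\ge T(u_0),\ t_0\in\R .
\]

\item[\rm(iii)] {\rm(Attracting invariant interval)} Assume also {\rm (H2)}, and set
\[
\lM=\frac{(b_{\inf}-\chi\mu)a_{\inf}-\chi\mu a_{\sup}}
{(b_{\sup}-\chi\mu)(b_{\inf}-\chi\mu)-(\chi\mu)^2},\qquad
\uM=\frac{(b_{\sup}-\chi\mu)a_{\sup}-\chi\mu a_{\inf}}
{(b_{\sup}-\chi\mu)(b_{\inf}-\chi\mu)-(\chi\mu)^2}.
\]
Then
\begin{equation}\label{order}
0<\frac{a_{\inf}-\frac{\chi\mu a_{\sup}}{b_{\inf}-\chi\mu}}{b_{\sup}-\chi\mu}
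<\lM\le\uM<\frac{a_{\sup}}{b_{\inf}-\chi\mu}.
\end{equation}
For each strictly positive $u_0$ and each $\varepsilon>0$ there is
$T_\varepsilon(u_0)>0$ such that, for all $x\in\R^N$, $t\ge T_\varepsilon(u_0)$ and
$t_0\in\R$,
\begin{gather}
\lM-\varepsilon\le u(x,t+t_0;t_0,u_0)\le\uM+\varepsilon,\label{attr-u}\\
\frac{\mu\lM}{\lambda}-\varepsilon\le v(x,t+t_0;t_0,u_0)
\le\frac{\mu\uM}{\lambda}+\varepsilon.\label{attr-v}
\end{gather}
Moreover, if $\lM\le u_0\le\uM$, then $\lM\le u(\cdot,t+t_0;t_0,u_0)\le\uM$ for all
$t\ge0$ and $t_0\in\R$.
\end{itemize}
\end{tm}

\begin{rk}
\begin{itemize}
\item[(1)] Parts (i) and (iii), and part (ii) under (H2), are due to Salako and Shen.
They asked in \cite[Remark 1.2(1)]{SS} whether (ii) holds under (H1) alone. The
constant-coefficient results of \cite{HH,SX} already point to a positive answer, and
our main contribution is the argument. The spreading theorems of \cite{SS} are separate
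results and are not treated here.

\item[(2)] Testing the first equation with $1/u$ is a familiar way to bound the mass
from below on bounded domains (see \cite{TaW,La}). There, Laplacians disappear upon
integration. Here they are removed pointwise by a corrector with a small damping term,
a device borrowed from homogenization theory \cite{PV}. We have not seen this
combination used for persistence before.

\item[(3)] The upper bound in Lemma \ref{upper} is the usual one from \cite{SS17,SS}.
Part (iii) rests on comparison with logistic equations, as in \cite{TeW,SS17,SS}. Our
only change there is to replace the two inductions of \cite{SS} by one contraction
inequality.
\end{itemize}
\end{rk}

Section 2 recalls two textbook facts and derives the upper bounds. Section 3 contains
the proofs of Theorems \ref{lower} and \ref{main}.

\section{Preliminaries and upper bounds}

Let $G_s(x)=(4\pi s)^{-N/2}e^{-|x|^2/4s}$ and $c_N=\sqrt\pi\,\|\nabla G_1\|_{L^1}$.
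Since $\|\nabla G_s\|_{L^1}=s^{-1/2}\|\nabla G_1\|_{L^1}$, we have
\begin{equation}\label{heat}
\int_0^\infty e^{-\sigma s}\|\nabla G_s\|_{L^1}\,ds=\frac{c_N}{\sqrt\sigma}
\qquad\forall\,\sigma>0 .
\end{equation}
We use the following two classical facts.

\medskip\noindent
{\bf Comparison principle} (the maximum principle of \cite[Chapter 2, \S4]{Fr},
applied to $U-Y$).
\emph{Let $U$ be regular on $[s,\infty)$. Let $q$ be a continuous vector field on
$\R^N\times(s,\infty)$ which is bounded on bounded time intervals. Let $g$ be locally
Lipschitz, and let $Y'=g(Y)$ on $[s,\infty)$. If
$U_t-\Delta U+q\cdot\nabla U\le g(U)$ for $t>s$ and $U(\cdot,s)\le Y(s)$, then
$U(\cdot,t)\le Y(t)$ for $t\ge s$. The same holds with the inequalities involving $U$
reversed.}

\medskip\noindent
{\bf Duhamel's formula} (\cite[Chapter 1, Theorem 12]{Fr}, applied on compact
subintervals of $(0,\infty)$).
\emph{Let $\sigma>0$, let $f$ be bounded on $\R^N\times(0,\infty)$, and let $f$ and
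$\nabla f$ be continuous there. Then
$w(\cdot,t)=\int_0^te^{-\sigma s}G_s*f(\cdot,t-s)\,ds$ is regular on $[0,\infty)$,
vanishes at $t=0$, and satisfies $w_t-\Delta w+\sigma w=f$.}

\medskip
From now on we shift time so that the solution starts at $t=0$; thus $u(x,t)$ means
$u(x,t+t_0;t_0,u_0)$. The shift does not change $a_{\inf},a_{\sup},b_{\inf},b_{\sup}$,
and no constant below depends on $t_0$.

The bounded solution of the second equation in \eqref{P} is
$v(\cdot,t)=\mu\int_0^\infty e^{-\lambda s}G_s*u(\cdot,t)\,ds$. Together with
\eqref{heat}, this gives
\begin{equation}\label{v}
\mu\inf_x u(x,t)\le\lambda v(\cdot,t)\le\mu\sup_x u(x,t),\qquad
|\nabla v(\cdot,t)|\le\frac{c_N\mu}{\sqrt\lambda}\sup_x u(x,t).
\end{equation}
Substituting $\Delta v=\lambda v-\mu u$ in the first equation, we get
\begin{equation}\label{L}
\cL u:=u_t-\Delta u+\chi\nabla v\cdot\nabla u
=u\big(a-\chi\lambda v-(b-\chi\mu)u\big).
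\end{equation}
By \eqref{v}, the comparison principle applies to $\cL$.

\begin{lem}\label{upper}
Assume {\rm (H1)}. Put $M=1+\frac{a_{\sup}}{b_{\inf}-\chi\mu}$ and
$M(u_0)=\max\{M,\|u_0\|_\infty\}$. Then $u\le M(u_0)$ for all $t\ge0$, and there is
$T_1>0$, independent of $t_0$, such that $u\le M$ for $t\ge T_1$.
\end{lem}

\begin{proof}
By \eqref{L}, $\cL u\le u(a_{\sup}-(b_{\inf}-\chi\mu)u)$. Hence $u\le Y$, where
$Y'=Y(a_{\sup}-(b_{\inf}-\chi\mu)Y)$ and $Y(0)=M(u_0)$. The function $Y$ decreases to
$M-1$.
\end{proof}

\section{Pointwise and uniform persistence}

We first prove the lower bound, and then deduce the persistence theorem from it.

\begin{proof}[Proof of Theorem \ref{lower}]
By \eqref{v} and \eqref{L}, $\cL u\ge-(b_{\sup}+\chi\mu)Ku$, so that
$u\ge\delta e^{-(b_{\sup}+\chi\mu)Kt}$. Thus $u>0$, and $1/u$ is regular on
$[0,\infty)$.

\medskip\noindent
{\bf Step 1. An inequality for $\ln u$.}
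Let $z=\ln u$ and $h=\chi v+\frac{\chi^2}{8}v^2$. Dividing the first equation of
\eqref{P} by $u$ and completing the square, we obtain
\begin{align*}
z_t-\Delta z&=|\nabla z|^2-\chi\nabla v\cdot\nabla z-\chi\Delta v+a-bu\\
&\ge-\frac{\chi^2}{4}|\nabla v|^2-\chi\Delta v+a-bu\\
&=-\Delta h+\frac{\chi^2}{4}v\Delta v+a-bu .
\end{align*}
Since $v\Delta v=\lambda v^2-\mu uv\ge-\frac{\mu^2K}{\lambda}u$, it follows that
\begin{equation}\label{log}
z_t-\Delta z\ge a_{\inf}-Bu-\Delta h,\qquad
B:=b_{\sup}+\frac{\chi^2\mu^2K}{4\lambda}.
\end{equation}

\medskip\noindent
{\bf Step 2. The corrector.}
By \eqref{v},
\[
|\nabla h|=\chi\Big(1+\frac{\chi v}{4}\Big)|\nabla v|\le
H:=\chi\Big(1+\frac{\chi\mu K}{4\lambda}\Big)\frac{c_N\mu K}{\sqrt\lambda}.
\]
The function $\Delta h=\chi(1+\frac{\chi v}{4})(\lambda v-\mu u)
+\frac{\chi^2}{4}|\nabla v|^2$ is bounded, and it is continuous together with its
gradient for $t>0$. So, for $\sigma>0$, Duhamel's formula gives a regular function $w$
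with
\begin{equation}\label{w}
w_t-\Delta w=\Delta h-\sigma w,\qquad w(\cdot,0)=0 .
\end{equation}
Integrating by parts in that formula and using \eqref{heat}, we find
\[
|w(\cdot,t)|=\Big|\int_0^te^{-\sigma s}\sum_{i=1}^N
\partial_iG_s*\partial_ih(\cdot,t-s)\,ds\Big|\le W:=\frac{c_NH}{\sqrt\sigma}.
\]
Fix $\sigma=\big(\frac{a_{\inf}}{2c_NH}\big)^2$. Then
$\sigma|w|\le c_NH\sqrt\sigma=a_{\inf}/2$. Adding \eqref{log} and \eqref{w}, we see
that $y=z+w$ satisfies
\[
y_t-\Delta y\ge\frac{a_{\inf}}{2}-Bu .
\]

\medskip\noindent
{\bf Step 3. The maximum principle.}
The function $\rho=e^{-y}=e^{-w}/u$ is regular, $\rho(\cdot,0)\le1/\delta$, and
\[
\rho_t-\Delta\rho=-\rho\,\big(y_t-\Delta y+|\nabla y|^2\big)
\le Bu\rho-\frac{a_{\inf}}{2}\rho\le Be^{W}-\frac{a_{\inf}}{2}\rho .
\]
Comparison with the linear equation $Y'=Be^W-\frac{a_{\inf}}{2}Y$, $Y(0)=1/\delta$,
yields
\[
\frac1u=e^{w}\rho\le e^{W}\Big(\frac{2Be^{W}}{a_{\inf}}
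+\frac{e^{-a_{\inf}t/2}}{\delta}\Big).
\]
This is \eqref{key}, with $C_K=e^W\max\{1,\,2Be^W/a_{\inf}\}$ and
$W=2c_N^2H^2/a_{\inf}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Let $M$, $M(u_0)$ and $T_1$ be as in Lemma \ref{upper}.

\smallskip
(i) Theorem \ref{lower} with $K=M(u_0)$ and $\delta=u_{0\inf}$ gives
\[
u\ge m(u_0):=\big[C_{M(u_0)}(1+1/u_{0\inf})\big]^{-1}.
\]

\smallskip
(ii) Apply Theorem \ref{lower} from time $T_1$ on, with $K=M$ and $\delta=m(u_0)$.
Choose $T(u_0)\ge T_1$ such that $e^{-a_{\inf}(T(u_0)-T_1)/2}\le m(u_0)$. Then
$m:=1/(2C_M)\le u\le M$ for $t\ge T(u_0)$, and neither $m$ nor $M$ depends on $u_0$.

\smallskip
(iii) Write $k=\chi\mu$, $\lb=b_{\inf}-k$ and $\ub=b_{\sup}-k$. Condition (H2) says that
$\lb\,a_{\inf}>k\,a_{\sup}$. In particular $\ub\ge\lb>k$, so that $\theta:=k/\lb<1$.
The definitions of $\lM$ and $\uM$ now give $0<\lM\le\uM$ and
\begin{equation}\label{lin}
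\lb\,\uM+k\lM=a_{\sup},\qquad \ub\,\lM+k\uM=a_{\inf}.
\end{equation}
The first identity implies $\uM<a_{\sup}/\lb$, and the second then implies
$\lM>(a_{\inf}-ka_{\sup}/\lb)/\ub>0$. This proves \eqref{order}.

Fix a strictly positive $u_0$, and consider the bounded function
\[
d(t)=\sup_{x\in\R^N,\ t_0\in\R}
\operatorname{dist}\big(u(x,t+t_0;t_0,u_0),\,[\lM,\uM]\big),\qquad t\ge0 .
\]
Suppose that $d\le r$ on $[s,\infty)$. By \eqref{v}, we have
$k(\lM-r)\le\chi\lambda v\le k(\uM+r)$ for $t\ge s$. Insert this in \eqref{L}, and use
\eqref{lin} and $k=\theta\lb\le\theta\ub$. For every $t_0$ we obtain
\begin{equation}\label{squeeze}
\ub\,u\,(\lM-\theta r-u)\ \le\ \cL u\ \le\ \lb\,u\,(\uM+\theta r-u)
\qquad\forall\,t>s .
\end{equation}

\emph{Attraction.} Let $\ell=\limsup_{t\to\infty}d(t)$ and $r>\ell$. Then
\eqref{squeeze} holds for some $s$. By (i) and the comparison principle,
$Z\le u\le Y$ for $t\ge s$, where
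\begin{align*}
Z'&=\ub\,Z(\lM-\theta r-Z), & Z(s)&=m(u_0),\\
Y'&=\lb\,Y(\uM+\theta r-Y), & Y(s)&=M(u_0).
\end{align*}
These functions do not depend on $t_0$. They tend to $\max\{\lM-\theta r,0\}$ and
$\uM+\theta r$, respectively. Hence $\ell\le\theta r$. Letting $r\downarrow\ell$ gives
$\ell\le\theta\ell$, so $\ell=0$. Choose $T_\varepsilon(u_0)$ such that
$d(t)\le\min\{\varepsilon,\lambda\varepsilon/\mu\}$ for $t\ge T_\varepsilon(u_0)$. Then
\eqref{attr-u} holds, and \eqref{attr-v} follows from \eqref{v}.

\emph{Invariance.} If $\lM\le u_0\le\uM$, use \eqref{squeeze} with $s=0$ and
$r=\sup_{t\ge0}d(t)$. The constants $\lM-\theta r$ and $\uM+\theta r$ solve the two
differential equations above and enclose $u_0$. They therefore enclose $u$ for all
$t\ge0$ and all $t_0$. Hence $r\le\theta r$, so $r=0$.
\end{proof}

\end{document}
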